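\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium drops]{On the shape of equilibrium drops in a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain uniqueness and convexity results for drops in equilibrium under surface tension and a
convex potential, without assuming that they are stable or minimize the energy. The results cover
large drops in every coercive convex potential, small drops if the minimum is non-degenerate, and
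drops of any volume for two classes of potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $g:\R^{m+1}\to\R$, $m\ge 2$, be a convex $C^1$ function that tends to $+\infty$ at infinity. A
non-empty bounded open set $\Omega$ with $C^2$ boundary $M$ is called an {\it equilibrium drop} (or
simply a {\it drop}) in the potential $g$ if
\begin{equation}\label{eq}
H+g=\lambda\quad\text{on }M
\end{equation}
for a constant $\lambda$, the {\it pressure}. Here $H$ is the sum of the principal curvatures with
respect to the outward unit normal $\nu$, so that $H=m$ on the unit sphere. Neither $\Omega$ nor $M$
is required to be connected. Drops are the smooth critical points of the energy
$$|M|+\int_\Omega g$$
among sets of the same volume. After a translation and the addition of a constant we may, and
always will, assume that
$$\min g=g(0)=0.$$

Almgren asked whether the {\it minimizers} of this energy are convex. McCann \cite{mccann} studied
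the planar problem. Figalli and Maggi \cite{fm} proved convexity for small volumes, and De Philippis
and Goldman \cite{dg} proved that minimizers are connected. For minimizers of large volume we refer
to \cite{cc,dg} and to the recent preprint \cite{large}. All these works rely on minimality.

In the absence of a potential, minimality is superfluous: by Alexandrov's theorem \cite{alexandrov}
every closed connected embedded hypersurface of constant mean curvature is a sphere. This raises the
following question, which extends both Almgren's problem and Alexandrov's theorem: {\it is every
equilibrium drop in a strictly convex potential convex, and is it determined by its volume?}

For radial potentials the method of moving planes gives a positive answer. In general there is no
symmetry to exploit, and the equation gives no immediate bound on the area or the topology of $M$ in
terms of the volume. Even for small volumes, the known compactness theorems for hypersurfaces of
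almost constant mean curvature \cite{cm,dm,jn} require an area bound, and they yield an array of
equal balls rather than a single one.

Our aim is to answer the question at both ends of the range of volumes, and to treat all volumes for
special potentials. In the second section we derive an integral inequality that holds on every drop.
Together with a comparison principle it settles the case of large drops, with no further hypothesis
on $g$.

\begin{thma}
For every potential $g$ there is a number $V_1$ with the following property. For each $v>V_1$ there
is at most one equilibrium drop of volume $v$, and it is convex.
\end{thma}

The third section deals with small drops. The main point is to rule out arrays of several bubbles.

\begin{thmb}
Suppose that $g$ is $C^2$ near the origin and that $D^2g(0)$ is positive definite. Then there is
$V_0>0$ such that for each $v<V_0$ there is at most one equilibrium drop of volume $v$, and its
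principal curvatures are positive.
\end{thmb}

Some hypothesis at the minimum is needed here, see Subsection \ref{examples}. In the last section we
use Alexandrov's reflection principle to reach the intermediate volumes.

\begin{thmc}
Suppose that $g$ is $C^2$ and that $aI\le D^2g\le bI$ on $\R^{m+1}$, where $0<a\le b$.
\begin{enumerate}[\rm(a)]
\item If $b<2a$, then every equilibrium drop is star-shaped and its boundary is diffeomorphic to a
sphere.
\item There is $\delta_0=\delta_0(m)>0$ such that, if $b\le(1+\delta_0)a$, then for every $v>0$
there is at most one equilibrium drop of volume $v$, and it is convex.
\end{enumerate}
\end{thmc}

The final result allows arbitrarily strong anisotropy. Write $x=(x',z)\in\R^m\times\R$.

\begin{thmd}
Suppose that $g$ is strictly convex, depends only on $|x'|$ and $z$, and satisfies
$z\,\partial_zg\ge 0$. Then every equilibrium drop, of any volume, is a convex body of revolution.
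\end{thmd}

The sign condition holds if $g$ is even in $z$, and also if $g=g_1(|x'|)+g_2(z)$. In particular all
spheroidal harmonic traps are covered.

For $m\le 6$ the minimizers of the energy have smooth boundary. In these dimensions Theorems A, B
and C(b) therefore say that there is exactly one drop of the given volume, namely the global
minimizer. We stress that we do not answer the question in full. It remains open for intermediate
volumes in a general potential, and for small volumes when the minimum is degenerate.

\section{Equilibrium drops}

\subsection{Basic formulas}
Throughout the paper $B(c,s)$ is the open ball with center $c$ and radius $s$, $B_s:=B(0,s)$ and
$\omega:=|B_1|$. Given a drop $\Omega$ we put
$$h:=\lambda-g.$$
This function is concave and agrees with $H$ on $M$. Each connected component of $\Omega$ is again a
drop with pressure $\lambda$. Since $h$ is locally Lipschitz, $M$ is of class $C^{2,\alpha}$. The
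{\it inradius} of $\Omega$ is the radius of a largest open ball contained in it.

Part (e) of the next lemma is the inequality of Heintze and Karcher \cite{hk}, and we follow the
proof of Montiel and Ros \cite{mr}. Part (f) is a weighted variant of their argument, on which
Theorems A and B rest.

\begin{lemma}\label{basic}
Let $\Omega$ be a drop with pressure $\lambda$ and inradius $r$. Then:
\begin{enumerate}[\rm(a)]
\item $h\ge0$ on the convex hull of $\overline\Omega$, and hence $0\le H\le\lambda$;
\item $\int_\Omega\nabla g=0$;
\item $m|M|=(m+1)\int_\Omega h-\int_\Omega\langle x,\nabla g\rangle$;
\item $m|M|\le(m+1)\lambda|\Omega|$ and $|\Omega|\ge\omega(m/\lambda)^{m+1}$;
\item if $H>0$, then $(m+1)|\Omega|\le\int_M m/H$;
\item $\int_\Omega\langle x,\nabla g\rangle\le(m+1)\,r\int_\Omega|\nabla g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The extreme points of the convex hull lie on $M$, and the second fundamental form is
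non-negative there. Thus $h\ge 0$ at these points, and by concavity on the whole hull.

(b), (c) On a closed hypersurface $\int_MH\nu=0$ and $\int_MH\langle x,\nu\rangle=m|M|$. Replace $H$
by $h$ and apply the divergence theorem.

(d) Convexity gives $\langle x,\nabla g\rangle\ge g\ge 0$, so the first inequality follows from (c).
The Gau{\ss} map sends the set of points at which $M$ touches its convex hull onto $\Sp^m$. On this
set its Jacobian is at most $(H/m)^m\le(\lambda/m)^m$. Hence $|M|\ge(m+1)\omega(m/\lambda)^m$, and
the second inequality follows from the first.

(e), (f) For $p\in M$ let $\rho(p)\le r$ be the radius of the largest ball in $\Omega$ that is
tangent to $M$ at $p$. With the principal curvatures $\kappa_1,\dots,\kappa_m$ at $p$ define
$$J(p,t):=\prod_{i=1}^m(1-t\kappa_i),\qquad 0\le t<\rho(p).$$
All factors are positive. The map $(p,t)\mapsto p-t\nu(p)$ is injective on $\{0<t<\rho(p)\}$ and
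covers $\Omega$ up to a null set. Therefore
\begin{equation}\label{coarea}
\int_\Omega f=\int_M\int_0^{\rho(p)}f(p-t\nu)\,J(p,t)\,dt\,dp
\end{equation}
for every continuous $f$. The inequality between the arithmetic and the geometric mean gives
$J\le(1-tH/m)^m$, and so
\begin{equation}\label{amgm}
H(p)\int_0^{\rho(p)}J\,dt\le\frac{m}{m+1}.
\end{equation}
This proves (e).

The function $J$ is non-increasing in $t$, because
$$\partial_t\log J=-\sum_{i=1}^m\frac{\kappa_i}{1-t\kappa_i}\le-H\le0.$$
In particular $\int_s^{\rho}J(p,t)\,dt\le rJ(p,s)$. Moreover,
$$h(p-t\nu)\le H(p)+\int_0^t|\nabla g(p-s\nu)|\,ds.$$
Multiply this by $J(p,t)$, integrate in $t$, and use Fubini's theorem and \eqref{amgm}. We find
$$\int_0^{\rho}h(p-t\nu)J\,dt\le\frac{m}{m+1}+r\int_0^{\rho}|\nabla g(p-s\nu)|\,J(p,s)\,ds.$$
By \eqref{coarea}, integration over $M$ yields
$$(m+1)\int_\Omega h\le m|M|+(m+1)\,r\int_\Omega|\nabla g|.$$
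In view of (c) this is (f).
\end{proof}

We will combine (f) with the following consequence of convexity:
\begin{equation}\label{support}
g\le g(x)\ \text{on }B_R\quad\Longrightarrow\quad
\langle x,\nabla g(x)\rangle\ge R\,|\nabla g(x)|.
\end{equation}
Indeed, $\langle\nabla g(x),y-x\rangle\le g(y)-g(x)\le0$ for all $y\in B_R$.

\subsection{Examples}\label{examples}
\begin{enumerate}[(a)]
\item If $g=|x|^2/2$, then $B_R$ is a drop with pressure $m/R+R^2/2$. Every sufficiently large
pressure is attained by two balls, a small one and a large one. So it is the volume, and not the
pressure, that one should prescribe.
\item If $g$ vanishes on an open set, then any finite union of equal balls with disjoint closures
inside that set is a drop. Thus Theorem B fails for general convex potentials.
\item For any $0<R<R'$ there is a radial coercive function $g$ with $g(R)-m/R=g(R')+m/R'$. The shell
$\{R<|x|<R'\}$ then satisfies \eqref{eq}. Of course such a $g$ is not convex.
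\end{enumerate}

\subsection{The comparison principle}
It is a familiar fact from the theory of elliptic equations that convex hulls and Minkowski
combinations of subsolutions are subsolutions; see Alvarez, Lasry and Lions \cite{all}. We use this
idea to slide from a single ball to the convex hull of a drop.

\begin{proposition}\label{comparison}
Let $\Omega$ be a drop with pressure $\lambda$. Suppose that $\Omega$ contains a closed ball
$\overline B$ of radius $s$ on which $h>m/s$. Then $\Omega$ is convex and contains every drop whose
pressure is at most $\lambda$.
\end{proposition}

\begin{proof}
Let $\Omega'$ be a drop with boundary $M'$ and pressure $\lambda'\le\lambda$, and let $K'$ be the
convex hull of $\overline{\Omega'}$. Consider the compact convex sets
$$K_t:=(1-t)\overline B+tK',\qquad 0\le t\le1.$$
We show that $K_t\subset\Omega$ for all $t<1$. If not, there is a first $t\in(0,1)$ for which $K_t$
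meets $M$, say at $x$, and then $K_t\subset\overline\Omega$. Write
$$x=(1-t)q+t\sum_i\mu_ip_i,$$
where $q\in\overline B$, the $p_i\in M'$ are extreme points of $K'$, $\mu_i>0$ and $\sum_i\mu_i=1$.

Because $K_t$ is convex and contained in $\overline\Omega$, the function
$\langle\,\cdot\,,\nu(x)\rangle$ attains its maximum over $K_t$ at $x$. Hence it attains its maximum
over $\overline B$ at $q$, and its maximum over $K'$ at each $p_i$. Thus $\nu(x)$ is the outward
normal of $\partial B$ at $q$ and of $M'$ at each $p_i$.

Fix a vector $\xi\perp\nu(x)$, and choose curves in $\partial B$ through $q$ and in $M'$ through
each $p_i$, all with velocity $\xi$. Their combination with the weights $1-t$ and $t\mu_i$ is a
curve in $\overline\Omega$ that passes through $x$ with velocity $\xi$. Comparing normal
accelerations, we obtain for the second fundamental forms $A$ of $M$ and $A'$ of $M'$ that
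$$A_x(\xi,\xi)\le(1-t)\frac{|\xi|^2}{s}+t\sum_i\mu_iA'_{p_i}(\xi,\xi).$$
Take the trace. Since the mean curvature of $M'$ is $\lambda'-g\le h$ and $h$ is concave,
$$h(x)\le(1-t)\frac ms+t\sum_i\mu_ih(p_i)<(1-t)h(q)+t\sum_i\mu_ih(p_i)\le h(x),$$
which is absurd.

Letting $t\to1$ we get $K'\subset\overline\Omega$. As $\Omega$ is the interior of its closure,
$\Omega'\subset\Omega$. The choice $\Omega'=\Omega$ shows that $\Omega$ is convex.
\end{proof}

\subsection{Large drops}

\begin{proof}[Proof of Theorem A]
Choose $R_1>0$ such that $g\ge1$ outside $B_{R_1}$. Since $g(x)/|x|$ is non-decreasing along rays,
\begin{equation}\label{linear}
|\nabla g(x)|\ge\frac{g(x)}{|x|}\ge\frac1{R_1}\qquad\text{for }|x|\ge R_1.
\end{equation}
Define
$$r_0:=\max\big\{R_1,2\sqrt{mR_1}\big\},\qquad R:=(m+1)r_0+1,\qquad
D:=\big\{g\le\textstyle\max_{\overline B_R}g\big\},$$
and
\begin{equation}\label{V1}
V_1:=|D|+(m+1)\,r_0R_1\int_D|\nabla g|.
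\end{equation}

Let $\Omega$ be a drop with inradius $r\le r_0$. Outside $D$ we have
$\langle x,\nabla g\rangle\ge R|\nabla g|$ by \eqref{support}. Hence Lemma \ref{basic}(f) gives
$$\int_{\Omega\setminus D}|\nabla g|\le(m+1)\,r_0\int_D|\nabla g|.$$
Since $D\supset B_{R_1}$, it follows from \eqref{linear} that $|\Omega|\le V_1$.

Consequently, a drop of volume $v>V_1$ contains a ball $B(c,r)$ with $r>r_0$. By Lemma
\ref{basic}(a), $h\ge0$ on the closure of this ball. Let $y$ be a point of $\partial B(c,r)$ with
$|y|=|c|+r$. Then $c$ lies on the segment from $0$ to $y$, so $g(c)\le g(y)|c|/|y|$. Using
\eqref{linear} we deduce that
$$h(c)\ge g(y)-g(c)\ge\frac{r}{|y|}\,g(y)\ge\frac r{R_1}.$$
By concavity, on the closure of $B(c,r/2)$ we have
$$h\ge\frac{h(c)}2\ge\frac r{2R_1}>\frac{2m}r.$$
So Proposition \ref{comparison} applies to every drop of volume $v$, and such a drop is convex.
Given two of them, one whose pressure is not smaller contains the other. Having equal volumes, they
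coincide.
\end{proof}

\section{Uniqueness of small drops}

We prove Theorem B with a constant $V_0$ that is uniform in the potential, since this will be needed
in Section \ref{all}.

\begin{theorem}\label{small}
Let $0<a\le b$ and $\sigma>0$. There is $V_0=V_0(m,a,b,\sigma)>0$ with the following property.
Suppose that $g$ is $C^2$ on $B_\sigma$ and satisfies $aI\le D^2g\le bI$ there. Then for each
$v<V_0$ there is at most one drop of volume $v$, and its principal curvatures are positive.
\end{theorem}

We will use the following consequence of the quantitative Alexandrov theorem of Julin and Niinikoski
\cite[Theorem 1]{jn}; see also \cite{cm,dm}.

\begin{theorem}\label{bubbling}
Let $E_j$ be open sets with $C^2$ boundary that lie in a fixed ball of $\R^{m+1}$. Suppose that
$\sup_j|\partial E_j|<\infty$, that $\inf_j|E_j|>0$, and that $\sup_{\partial E_j}|H-m|\to0$. Then a
subsequence converges in $L^1$ to a union of $N\ge1$ pairwise disjoint open unit balls, and
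$|\partial E_j|\to N|\Sp^m|$.
\end{theorem}

Our way of excluding $N\ge2$ is similar in spirit to the argument by which Grossi and Takahashi
\cite{gt} exclude multi-bubble solutions of semilinear equations on convex domains. The sign that
they obtain from Green's function comes here from the Heintze--Karcher inequality.

\begin{proof}[Proof of Theorem \ref{small}]
In this proof $c$ and $C$ denote positive constants depending only on $m,a,b,\sigma$. We proceed in
four claims.

\medskip
{\bf Claim 1.} {\it If the volume of a drop $\Omega$ is small enough and $r$ is its inradius, then}
$$\Omega\subset B_{Cr},\qquad |M|\le Cr^m,\qquad c\le\lambda r\le C.$$

Note that $r$ is small, since $\omega r^{m+1}\le|\Omega|$. Put $\psi(x):=\min\{|x|,\sigma\}$ and
$\kappa:=\sqrt{a/b}$. By convexity, $g\ge a\psi^2/2$ and $|\nabla g|\ge a\psi$ everywhere. On
$B_\sigma$ we also have $g\le b|x|^2/2$ and $|\nabla g|\le b|x|$. Thus $g\le g(x)$ on
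$B_{\kappa\psi(x)}$, and \eqref{support} gives
$$\langle x,\nabla g\rangle\ge\kappa\psi\,|\nabla g|.$$
Let $L:=2(m+1)/\kappa$ and assume that $Lr<\sigma$. Outside $B_{Lr}$ we have
$(m+1)r\le\kappa\psi/2$. Hence Lemma \ref{basic}(f) implies
$$\frac\kappa2\int_{\Omega\setminus B_{Lr}}\psi\,|\nabla g|
\le(m+1)\,r\int_{B_{Lr}}|\nabla g|\le Cr^{m+3},$$
and therefore
\begin{equation}\label{moment}
\int_\Omega\psi^2\le Cr^{m+3}.
\end{equation}
This has two consequences when $r$ is small. First, $|\Omega|\le Cr^{m+1}$. Second, every subset of
$\Omega$ of volume at least $cr^{m+1}$ meets a ball $B_{Cr}$.

Apply the second fact to a largest ball in $\Omega$. This ball touches $M$ at a point $p$ with
$|p|\le Cr$ and $H(p)\le m/r$. Thus $\lambda=H(p)+g(p)\le C/r$. Lemma \ref{basic}(d) now gives
$\lambda\ge c/r$ and $|M|\le Cr^m$. Applied to a component of $\Omega$, the same lemma shows that
this component has volume at least $cr^{m+1}$. So every component meets $B_{Cr}$.

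It remains to bound the diameters of the components. Because $|H|\le\lambda$, the monotonicity
formula \cite[\S17]{simon} gives $|M\cap B(p,1/\lambda)|\ge c\lambda^{-m}$ for all $p\in M$. Hence a
maximal $(2/\lambda)$-separated subset of $M$ has at most $C$ points, and each component of $M$ has
diameter at most $C/\lambda$. The same is then true of the components of $\Omega$. This proves the
claim.

\medskip
Now let $g_j$ be potentials as in the statement, and let $\Omega_j$ be a drop in $g_j$ with pressure
$\lambda_j$, where $|\Omega_j|\to0$. Put
$$s_j:=\frac m{\lambda_j},\qquad E_j:=\frac{\Omega_j}{s_j},\qquad\varepsilon_j:=s_j^3,\qquad
G_j(y):=\frac{g_j(s_jy)}{s_j^2}.$$
By Claim 1 and Lemma \ref{basic}(d), $s_j\to0$, the sets $E_j$ lie in a fixed ball, their boundaries
have bounded area, and $|E_j|\ge\omega$. They satisfy
$$H=m-\varepsilon_jG_j\quad\text{on }\partial E_j.$$
We have $aI\le D^2G_j\le bI$ on balls that exhaust $\R^{m+1}$. So along a subsequence $G_j\to G$ in
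$C^1_{\rm loc}$, where
\begin{equation}\label{monotone}
\langle\nabla G(y)-\nabla G(y'),y-y'\rangle\ge a|y-y'|^2.
\end{equation}
By Theorem \ref{bubbling} we may assume that $E_j$ converges in $L^1$ to a union of disjoint unit
balls $B(c_1,1),\dots,B(c_N,1)$, with convergence of the perimeters. By lower semicontinuity of the
perimeter, the area measures of $\partial E_j$ then converge weakly to the sum of the area measures
of the $N$ spheres.

\medskip
{\bf Claim 2.} {\it We have $N=1$.}

Lemma \ref{basic}(c) for $E_j$ reads
$$|\partial E_j|-(m+1)|E_j|=-\frac{\varepsilon_j}m\int_{E_j}\operatorname{div}(G_j\,y).$$
On $\partial E_j$ we have $m/H=1+\varepsilon_jG_j/m+O(\varepsilon_j^2)$. Hence Lemma \ref{basic}(e)
gives
$$0\le\frac{\varepsilon_j}m\Big(\int_{\partial E_j}G_j-\int_{E_j}\operatorname{div}(G_j\,y)\Big)
+O(\varepsilon_j^2).$$
Divide by $\varepsilon_j/m$ and pass to the limit. On $\partial B(c_i,1)$ we have $y=c_i+\nu$, so
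$$0\le\sum_{i=1}^N\int_{\partial B(c_i,1)}G\,\big(1-\langle y,\nu\rangle\big)
=-\sum_{i=1}^N\langle c_i,\Phi(c_i)\rangle,$$
where
$$\Phi(c):=\int_{B(c,1)}\nabla G.$$
On the other hand, Lemma \ref{basic}(b) yields $\sum_i\Phi(c_i)=0$ in the limit. Together with
\eqref{monotone} these two facts give
$$a\omega\sum_{i<k}|c_i-c_k|^2\le\sum_{i<k}\langle\Phi(c_i)-\Phi(c_k),c_i-c_k\rangle
=N\sum_{i=1}^N\langle c_i,\Phi(c_i)\rangle\le0.$$
Since the balls are disjoint, $N=1$.

\medskip
{\bf Claim 3.} {\it The hypersurfaces $\partial E_j$ converge to a unit sphere in $C^2$.}

Their mean curvatures are uniformly bounded, and their area measures converge to that of a unit
sphere with multiplicity one. By the monotonicity formula they converge to this sphere in the
Hausdorff distance. By Allard's theorem \cite[\S24]{simon} they are eventually graphs over it, with
uniform $C^{1,\alpha}$ bounds. As the functions $m-\varepsilon_jG_j$ are uniformly Lipschitz near the
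sphere, the Schauder estimates give uniform $C^{2,\alpha}$ bounds, and the claim follows.

The sequence was arbitrary. So there is a uniform threshold below which all drops have positive
principal curvatures.

\medskip
{\bf Claim 4.} {\it Two drops of the same sufficiently small volume coincide.}

Otherwise there are potentials $g_j$ and drops $\Omega_j\ne\Omega_j'$ in $g_j$ of the same volume
$v_j\to0$. We rescale as before, but now with the common factor $s_j:=(v_j/\omega)^{1/(m+1)}$. By
Claim 3 the ratio of this factor to each of the previous ones tends to $1$. We obtain sets
$E_j\neq E_j'$ of volume $\omega$, lying in a fixed ball, such that
$$H+\varepsilon_jG_j=\mu_j\ \text{ on }\partial E_j,\qquad
H+\varepsilon_jG_j=\mu_j'\ \text{ on }\partial E_j'$$
for constants $\mu_j,\mu_j'$. Let $p_j,p_j'$ be their barycenters. By Claim 3, the boundaries of
$E_j-p_j$ and $E_j'-p_j'$ are radial graphs of functions $u_j,u_j':\Sp^m\to\R$ that tend to $1$ in
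$C^2$. Put
$$w_j:=u_j-u_j',\qquad\tau_j:=p_j-p_j',\qquad
d_j:=\|w_j\|_\infty+|\tau_j|+|\mu_j-\mu_j'|>0.$$

Subtracting the two equations, we get
$$\mathcal L_jw_j=\mu_j-\mu_j'+f_j,\qquad\|f_j\|_\infty\le C\varepsilon_jd_j.$$
Here $\mathcal L_j$ is a linear operator whose coefficients converge uniformly to those of
$-(\Delta+m)$, the linearized mean curvature operator of $\Sp^m$. By the $W^{2,p}$ estimates
\cite[Chapter 9]{gilbarg}, along a subsequence $w_j/d_j\to w$ in $C^1$ and
$(\mu_j-\mu_j')/d_j\to\mu$, where
$$-(\Delta+m)w=\mu.$$
The two translated sets have the same volume and the same barycenter. Hence $w$ is orthogonal to the
constants and to the linear functions. Integrating the equation gives $\mu=0$. Then $w$ is a linear
function, and so $w=0$. It follows that
\begin{equation}\label{tau}
\|w_j\|_\infty/d_j\to0\qquad\text{and}\qquad|\tau_j|/d_j\to1.
\end{equation}

Finally, Lemma \ref{basic}(b) for the two drops gives
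$$\int_{E_j-p_j}\big(\nabla G_j(y+p_j)-\nabla G_j(y+p_j')\big)\,dy
=\Big(\int_{E_j'-p_j'}-\int_{E_j-p_j}\Big)\nabla G_j(y+p_j')\,dy.$$
Take the inner product with $\tau_j$. The left hand side is then at least $a\omega|\tau_j|^2$, and
the right hand side is at most $C|\tau_j|\,\|w_j\|_\infty$. Thus $|\tau_j|\le C\|w_j\|_\infty$,
which contradicts \eqref{tau}. The proof is complete.
\end{proof}

\section{Drops of arbitrary volume}\label{all}

\subsection{The reflection principle}
For a unit vector $e$ and $t\in\R$ let $x^t:=x-2(\langle x,e\rangle-t)e$ be the reflection of $x$ in
the hyperplane $\Pi_t:=\{\langle x,e\rangle=t\}$. We need the following form of Alexandrov's method
\cite{alexandrov}.

\begin{lemma}\label{reflection}
Let $\Omega$ be a drop and $t_0\in\R$. Suppose that $g(x)>g(x^t)$ whenever $x\in M$ and
$\langle x,e\rangle>t>t_0$. Then:
\begin{enumerate}[\rm(a)]
\item $x^t\in\overline\Omega$ whenever $x\in\overline\Omega$ and $\langle x,e\rangle\ge t>t_0$;
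\item $\langle\nu,e\rangle>0$ on $M\cap\{\langle x,e\rangle>t_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $\Pi_t$ in from $t=+\infty$ and let $M^*$ be the reflection of $M\cap\{\langle x,e\rangle>t\}$.
If the assertions fail, there is a first position $t>t_0$ at which one of two things happens: $M^*$
touches $M$ from the inside at a point off $\Pi_t$, or $M$ meets $\Pi_t$ orthogonally at some point.
By hypothesis, the mean curvature of $M^*$ at any of its points $y$ is $h(y^t)<h(y)$.

In the first case this is impossible, because at a point of interior contact the mean curvature of
$M^*$ is at least that of $M$, which is $h(y)$.

In the second case write $M$ and $M^*$ as graphs over a half-ball in the common tangent plane, with
heights measured along $\nu$. Their difference is non-negative and vanishes to first order at the
point of contact. Since $h$ is locally Lipschitz, this difference is a strict supersolution of a
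linear elliptic equation with bounded coefficients. This contradicts Hopf's boundary point lemma.
\end{proof}

\subsection{Pinched potentials}
The passage from reflections to a gradient estimate in the next proof is modelled on the work of Chow
and Gulliver \cite{cg}.

\begin{proof}[Proof of Theorem C]
If $\Omega$ is a drop in $g$, then $\Omega/s$ is a drop in the potential $y\mapsto s\,g(sy)$. Hence
we may assume that
$$(1-\delta)I\le D^2g\le(1+\delta)I,\qquad\delta:=\frac{b-a}{b+a}<\frac13.$$
In particular $|\nabla g(x)-x|\le\delta|x|$.

(a) Let $\Omega$ be a drop and $R:=\max_M|x|$. Let $e$ be any unit vector, and let $x\in M$ satisfy
$\langle x,e\rangle>t>\delta R$. The segment from $x^t$ to $x$ lies in $\overline B_R$. Integrating
$\langle\nabla g,e\rangle$ along it, we get
$$g(x)-g(x^t)\ge2\big(\langle x,e\rangle-t\big)(t-\delta R)>0.$$
So Lemma \ref{reflection} applies with $t_0=\delta R$, for every $e$.

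Choose $p\in M$ with $|p|=R$, and let $|y|<(1-2\delta)R$. Then $y=p^t$ for $e=(p-y)/|p-y|$ and
$$t=\frac{|p|^2-|y|^2}{2|p-y|}\ge\frac{|p|-|y|}2>\delta R.$$
By Lemma \ref{reflection}(a), $y\in\overline\Omega$. Consequently,
\begin{equation}\label{shell}
B_{(1-2\delta)R}\subset\Omega\subset B_R.
\end{equation}
Every $x\in M$ thus satisfies $|x|>\delta R$. Lemma \ref{reflection}(b) with $e=x/|x|$ gives
$\langle x,\nu\rangle>0$. Therefore $M$ is the radial graph of a function $u:\Sp^m\to(0,\infty)$,
which proves (a).

Lemma \ref{reflection}(b) also shows that $\langle x,e\rangle\le\delta R$ for every unit vector $e$
tangent to $M$ at $x$. In terms of $u$ this gives
\begin{equation}\label{gradient}
\frac{|\nabla u|}{\sqrt{u^2+|\nabla u|^2}}\le\frac{\delta}{1-2\delta}.
\end{equation}

(b) For the normalized potentials, the number $V_1$ in \eqref{V1} can be bounded above in terms of
$m$. The number $V_0$ of Theorem \ref{small} can also be chosen to depend only on $m$. So it suffices
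to consider volumes in a fixed compact interval $[v_0,v_1]\subset(0,\infty)$.

Let $g_j$ be normalized potentials with $\delta_j\to0$, and let $\Omega_j$ be drops in $g_j$ with
volumes in $[v_0,v_1]$. By \eqref{shell} and \eqref{gradient}, along a subsequence the radial
functions $u_j$ converge in $C^1$ to a constant $R>0$. The pressures $\lambda_j$ are bounded, since
$H\le m/|x|$ at a point of $\partial\Omega_j$ nearest to the origin. Thus the $u_j$ solve uniformly
elliptic quasilinear equations with uniformly Lipschitz data. The H\"older estimate for the gradient
and the Schauder estimates \cite[Chapters 13 and 6]{gilbarg} show that $u_j\to R$ in $C^2$. Hence all
drops with volume in $[v_0,v_1]$ are convex once $\delta$ is small.

If uniqueness failed for arbitrarily small $\delta$, there would also be drops
$\Omega_j'\ne\Omega_j$ in $g_j$ with $|\Omega_j'|=|\Omega_j|$. Their radial functions $u_j'$ converge
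in $C^2$ to the same constant $R$. Subtract the two equations and divide by
$$\|u_j-u_j'\|_\infty+|\lambda_j-\lambda_j'|.$$
Since $\nabla g_j(x)\to x$ locally uniformly, the $W^{2,p}$ estimates produce in the limit a function
$w$ and a constant $\mu$ such that
$$-R^{-2}(\Delta+m)w+Rw=\mu,\qquad\int_{\Sp^m}w=0,\qquad\|w\|_\infty+|\mu|=1.$$
Integration gives $\mu=0$. Multiplying by $w$ and using the Poincar\'e inequality on $\Sp^m$, we
find
$$0=\int_{\Sp^m}\big(|\nabla w|^2-mw^2+R^3w^2\big)\ge R^3\int_{\Sp^m}w^2.$$
So $w=0$, a contradiction.
\end{proof}

\subsection{The rotationally symmetric case}
The first step below is the classical symmetry argument for capillary drops; compare Wente
\cite{wente}. Convexity will then follow by looking at the vertical force across horizontal sections.
We show that no section is under tension, whereas a non-convex profile would produce one that is.

\begin{proof}[Proof of Theorem D]
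We write $g=g(s,z)$ and $h=h(s,z)$, where $s=|x'|$. By strict convexity, $g$ is strictly increasing
in $s$, and $z\,\partial_zg>0$ for $z\ne0$.

\medskip
{\bf Step 1.} {\it The profile curve.} Lemma \ref{reflection} applies with $t_0=0$ to every unit
vector $e$ orthogonal to the $z$-axis. Using $e$ and $-e$ and letting $t\to0$, we see that $\Omega$
is rotationally symmetric. Moreover, away from the axis the radial component of $\nu$ is positive.
Hence each non-empty horizontal section of $\Omega$ is a ball centered on the axis. By Lemma
\ref{basic}(b), every component of $\Omega$ meets $\{z=0\}$. So $\Omega$ is connected, and
$$\Omega=\{(x',z):\alpha<z<\beta,\ |x'|<f(z)\}$$
with $\alpha<0<\beta$. Here $f$ is positive and $C^2$ on $(\alpha,\beta)$ and tends to $0$ at the end
points. Since $M$ has horizontal tangent planes at its two poles, $f'\to+\infty$ at $\alpha$ and
$f'\to-\infty$ at $\beta$.

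With $w:=(1+f'^2)^{-1/2}$, equation \eqref{eq} becomes
\begin{equation}\label{ode}
-f''w^3+(m-1)\frac wf=h(f,z).
\end{equation}

\medskip
{\bf Step 2.} {\it The sign of the force.} Define
$$F(z):=f^{m-1}w-\int_0^{f(z)}h(s,z)\,s^{m-1}\,ds.$$
By \eqref{ode} we have $(f^{m-1}w)'=f^{m-1}f'\,h(f,z)$. Therefore
$$F'(z)=\int_0^{f(z)}\partial_zg(s,z)\,s^{m-1}\,ds.$$
Thus $F$ decreases on $(\alpha,0)$ and increases on $(0,\beta)$. It tends to $0$ at both end points,
and so
\begin{equation}\label{force}
F\le0\quad\text{on }(\alpha,\beta).
\end{equation}

\medskip
{\bf Step 3.} {\it Concavity of $f$.} Suppose that $f$ is not concave, and let $\bar f$ be its least
concave majorant on $[\alpha,\beta]$. Let $(z_1,z_2)$ be a component of $\{\bar f>f\}$. On this
interval $\bar f$ is affine, with slope $k$, say. The behavior of $f'$ at the end points shows that
$\alpha<z_1<z_2<\beta$. Hence
$$f(z_i)=\bar f(z_i),\qquad f'(z_i)=k,\qquad f''(z_i)\le0\qquad(i=1,2).$$
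Let $z_0\in(z_1,z_2)$ be a point at which $\bar f-f$ is maximal on $[z_1,z_2]$. Then $f'(z_0)=k$ and
$f''(z_0)\ge0$. Put
$$w_0:=(1+k^2)^{-1/2},\qquad\gamma:=(m-1)w_0,\qquad s_0:=f(z_0)<s_1:=\bar f(z_0).$$

By \eqref{ode}, the function $z\mapsto h(\bar f(z),z)-\gamma/\bar f(z)$ is non-negative at $z_1$ and
at $z_2$. It is concave on $[z_1,z_2]$, so it is non-negative at $z_0$. Evaluating \eqref{ode} at
$z_0$ as well, we obtain
$$h(s_1,z_0)\ge\frac\gamma{s_1}\qquad\text{and}\qquad h(s_0,z_0)\le\frac\gamma{s_0}.$$
Because $h(\cdot\,,z_0)$ is concave, for $0\le s\le s_0$ it follows that
\begin{align*}
h(s,z_0)&\le h(s_0,z_0)+(s_0-s)\,\frac{h(s_0,z_0)-h(s_1,z_0)}{s_1-s_0}\\
&\le\frac\gamma{s_0}+\frac{\gamma\,(s_0-s)}{s_0s_1}\le\frac{\gamma\,(2s_0-s)}{s_0^2}.
\end{align*}
Multiplying by $s^{m-1}$ and integrating over $[0,s_0]$, we arrive at
$$F(z_0)\ge w_0s_0^{m-1}\Big(1-\frac{(m-1)(m+2)}{m(m+1)}\Big)=\frac{2\,w_0s_0^{m-1}}{m(m+1)}>0.$$
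This contradicts \eqref{force}. Hence $f$ is concave and $\Omega$ is convex.
\end{proof}

\begin{remark}
The condition $z\,\partial_zg\ge0$ enters only in the proofs of connectedness and of \eqref{force}.
We do not know whether Theorem D holds for every strictly convex potential with an axis of symmetry.
\end{remark}

\end{document}
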